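\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{convention*}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\jacdet}{jacdet}

\begin{document}
\title[Higher order algebraic approximation]{A direct proof of the higher order algebraic approximation of analytic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilski, Kurdyka, Parusi\'nski and Rond proved that a real or complex analytic germ can be made algebraic by a subanalytic and arc-analytic homeomorphism tangent to the identity to any given order. We prove their theorem without N\'eron--Popescu desingularization, without any form of Artin approximation, and without any equisingularity theorem. One induction on the dimension produces both a deformation of the germ and its trivialization.
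\end{abstract}

\maketitle

\section{Introduction}

An analytic singularity need not be algebraic in any system of local coordinates \cite{Wh}. Its topology, however, is always that of an algebraic singularity. This is a theorem of Mostowski \cite{Mo}, completed by a result of Bochnak and Kucharz \cite{BK}; see \cite{BPR}. Bilski, Kurdyka, Parusi\'nski and Rond showed that the homeomorphism can be taken very regular and very close to the identity.

\begin{thm}[{\cite[Theorem 1.2]{BKPR}}]\label{Main}
Let $(X,0)\subset(\K^n,0)$ be a $\K$-analytic germ, where $\K=\R$ or $\C$. One can find constants $C,c>0$, an open neighborhood $U$ of $0$ in $\K^n$ and a nowhere dense analytic set $Z\subset U$ with the following property. For each $m\in\N$ there exist an algebraic set $V_m\subset\K^n$ and a subanalytic, arc-analytic homeomorphism $\phi_m:U\to\phi_m(U)\subset\K^n$ such that
\begin{enumerate}
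\item[(a)] $\phi_m(X\cap U)=V_m\cap\phi_m(U)$;
\item[(b)] $\|\phi_m(a)-a\|\le C^m\|a\|^m$ for $a\in U$;
\item[(c)] on $U\setminus Z$ the map $\phi_m$ is real analytic and $c\le|\jacdet\phi_m|\le C$.
\end{enumerate}
\end{thm}

A map is \emph{arc-analytic} if it sends real analytic arcs to real analytic arcs. For a homeomorphism this is also required of the inverse.

The proof in \cite{BKPR} rests on two deep results. The nested Artin--P\l oski--Popescu theorem, derived in \cite{BPR} from a nested form of N\'eron--Popescu desingularization, gives a Zariski equisingular deformation of $X$ to a Nash germ. The theorem of Parusi\'nski and P\u aunescu \cite{PP}, which refines that of Varchenko \cite{Va}, then trivializes this deformation. The recent survey \cite{PR} takes the same route to algebraization. Mostowski's own argument predates Popescu's theorem and uses P\l oski's method recursively, but it depends on Varchenko's theorem and gives a topological statement.

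The proof below uses none of these theorems. Given finitely many germs $f$, we construct deformations $f_t$ that respect all polynomial relations among them, with $f_1$ Nash, and homeomorphisms $h_t$ such that
\begin{equation}\label{key}
|f_t(h_t(x))-f(x)|\le\|x\|^k\,|f(x)|
\end{equation}
with $k$ as large as we wish. This statement passes from $n-1$ to $n$ variables for two reasons.

First, we may impose \eqref{key} on \emph{all} the coefficients of the polynomial whose roots are the differences of the roots of a given Weierstrass polynomial. An elementary estimate then shows that each difference changes by a small relative amount, and this is what is needed to lift $h_t$ (Lemma \ref{lift}). Generalized discriminants and the Puiseux theorem with parameter are not needed, and (b) and the bounds in (c) come from the same estimate.

Second, the homeomorphisms solve the approximation problem. After a Noether normalization it is enough to deform algebraically independent germs. Since $h_t$ preserves the branch locus, the other germs follow by lifting a homotopy to a covering space (Proposition \ref{Nash}). This replaces Artin approximation.

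The remaining ideas are borrowed, although we prove what we use. Choosing the coordinates and the deformation in one recursion is due to Mostowski. Dividing by a Weierstrass polynomial and truncating the quotient goes back to Artin \cite{Ar}; Bilski \cite{Bi}, following van den Dries, combines this with a finite projection and concludes by a Hensel type lemma. Lifting an isotopy by interpolation between roots is the method of \cite{Wh} and \cite{PP}, and the use of symmetric functions to make the lift arc-analytic is taken from \cite{PP}. In Section \ref{AlgSect} we pass from Nash sets to algebraic sets by normalization, as in \cite{AM} and \cite{BK}, and by adding a high power to the last coordinate, as in \cite[Section 4]{BKPR}. Here this map is just a shear, and it works on a prescribed polydisc, which keeps $U$ independent of $m$.

\begin{convention*}
We work in $\C^n$ with the maximum norm and write $x=(x',y)$, $y\in\C$. \emph{Polydiscs} are open, centered at $0$, and have radii at most $1/2$. We put $\Delta=\{t\in\C\,;\,|t|<2\}$. A map is \emph{real} if it commutes with complex conjugation.

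Many objects depend on an integer $m$, which is omitted from the notation and is always assumed large. The letter $\e$ stands for $\|x\|^{k_m}$, where $k_m\to\infty$ is a sequence of numbers that may change from line to line. On a polydisc $\e$ tends to $0$ uniformly, and for fixed $C,\alpha>0$ the quantity $C\e^\alpha$ is bounded by another $\e$. We write
$$A\approx B\qquad\text{if}\qquad|A-B|\le\e|B|.$$
Such relations can be multiplied, and they imply that $A$ and $B$ vanish simultaneously.
\end{convention*}

\section{Preliminaries}

\subsection{Classical results}
We use the Weierstrass theorems, Riemann's extension theorem, Noether normalization, finiteness of integral closure, and the following standard facts.
\begin{enumerate}
\item[(F1)] A normal complex algebraic variety is irreducible as an analytic germ at each of its points \cite{Za}.
\item[(F2)] A function holomorphic near a compact polynomially convex set $L\subset\C^N$ is a uniform limit of polynomials on $L$ (Oka--Weil, \cite[Section 2.7]{Ho}).
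\item[(F3)] Globally subanalytic sets form an o-minimal structure. In particular, by cell decomposition, in a globally subanalytic family of sets the relation ``to lie in the same connected component of a fiber'' is globally subanalytic. A continuous subanalytic function on $[0,1]$ has a convergent Puiseux expansion at $0$. See \cite{DM}.
\end{enumerate}
A continuous map on an open set is subanalytic if its restrictions to compact subanalytic sets are globally subanalytic.

\subsection{Roots of polynomials}
For $P=\prod_{j=1}^N(T-a_j)$ put
$$P^\sharp=\prod_{i,j=1}^N(T-a_i+a_j).$$
The coefficients of $P^\sharp$ are integer polynomials in those of $P$.

\begin{lem}\label{roots}
Let $P$ be monic, with coefficients holomorphic on a connected manifold $S$. Suppose that each coefficient of $P^\sharp$ vanishes either identically or nowhere. Then locally, and globally if $S$ is simply connected, $P=\prod(T-a_j)$ with holomorphic $a_j$. These functions are unique up to order, and any two of them are either identical or nowhere equal.
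\end{lem}

\begin{proof}
The sum of the squares of the multiplicities of the roots of $P$ is the order of $P^\sharp$ at $T=0$, so it is constant. It would drop if a root split. Thus the distinct roots form a covering of $S$ with locally constant multiplicities. A root of multiplicity $\mu$ is a simple root of $\partial_T^{\mu-1}P$, hence is holomorphic.
\end{proof}

The next lemma is a form of Ostrowski's theorem on the relative continuity of roots \cite{Os}.

\begin{lem}\label{ostrowski}
Let $P_t=T^N+\sum_{k=1}^N c_k(t)T^{N-k}$, $t\in\Delta$, and suppose that $|c_k(t)-c_k(0)|\le\delta^N|c_k(0)|$ for all $k$ and $t$, where $0\le\delta\le1/6$. Then every continuous root $a(t)$ of $P_t$ satisfies $|a(t)-a(0)|\le C\delta|a(0)|$, with $C$ depending only on $N$.
\end{lem}

\begin{proof}
Let $r_1,\dots,r_N$ be the roots of $P_0$. For $a=a(t)$ we have
$$\prod_j|a-r_j|=|P_0(a)-P_t(a)|\le\delta^N\prod_j(|a|+|r_j|).$$
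So $|a-r_j|\le\delta(|a|+|r_j|)$ for some $j$, and $a$ lies in the closed disc with center $r_j$ and radius $3\delta|r_j|$. Two points $v,w$ of such a disc satisfy $|v-w|\le12\delta|w|$. Since $\Delta$ is connected, a chain of at most $N$ of these discs joins $a(0)$ to $a(t)$. Hence $|a(t)-a(0)|\le((1+12\delta)^N-1)|a(0)|$.
\end{proof}

\subsection{Whitney interpolation}
We use a formula of the type introduced in \cite[Appendix I]{PP}. For $a,b\in\C^N$ and $y\in\C\setminus\{a_1,\dots,a_N\}$ put $\xi_j=1/(y-a_j)$, $p_k=\sum_j\xi_j^k$, $e_k=N!/k$, and
\begin{equation}\label{Lambda}
\Lambda(y;a,b)=\frac{\sum_{k=1}^N\bar p_k^{\,e_k}\,p_k^{e_k-1}\sum_jb_j\xi_j^k}{\sum_{k=1}^N|p_k|^{2e_k}}.
\end{equation}
By Newton's identities the denominator vanishes only for $\xi=0$. The formula is real and is symmetric in the pairs $(a_j,b_j)$.

\begin{lem}\label{interp}
Suppose that $|b_i-b_j|\le\delta|a_i-a_j|$ for all $i,j$. Then $y\mapsto\Lambda(y;a,b)$ extends to a $C\delta$-Lipschitz function on $\C$ with value $b_j$ at $a_j$, where $C$ depends only on $N$.
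\end{lem}

\begin{proof}
We have $\Lambda=\sum_jw_jb_j$, where $\sum_jw_j=1$ and $w_j=\xi_jv_j(\xi)$, with $v_j$ smooth on $\C^N\setminus\{0\}$ and positively homogeneous of degree $-1$. Since $d\xi_j/dy=-\xi_j^2$, it follows that
$$|w_j|\le C|\xi_j|/\|\xi\|,\qquad|\nabla_yw_j|\le C|\xi_j|.$$
Given $y$, let $a_i$ be nearest to $y$. Then $\|\xi\|=1/|y-a_i|$ and $|b_j-b_i|\le\delta|a_j-a_i|\le2\delta/|\xi_j|$. The identity $\Lambda-b_i=\sum_jw_j(b_j-b_i)$ now gives $|\Lambda-b_i|\le2NC\delta|y-a_i|$ and $|\nabla_y\Lambda|\le2NC\delta$.
\end{proof}

\subsection{Triangular isotopies}
By an \emph{isotopy} of a polydisc $U\subset\C^n$ we mean a continuous subanalytic map $h:\Delta\times U\to\C^n$, $(t,x)\mapsto h_t(x)$, with $h_0=\mathrm{id}$, such that
\begin{enumerate}
\item[(I1)] the $i$-th component of $h_t(x)$ is $x_i+d_i(t,x_1,\dots,x_i)$, where $d_i$ is $\frac12$-Lipschitz in $x_i$ and vanishes for $x_i=0$;
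\item[(I2)] for every real analytic arc $x(s)$ in $U$, the map $h_t(x(s))$ is real analytic in $(t,s)$ and holomorphic in $t$.
\end{enumerate}

\begin{lem}\label{isotopy}
The map $(t,x)\mapsto(t,h_t(x))$ is a homeomorphism of $\Delta\times U$ onto an open set $\Omega(h)\subset\Delta\times\C^n$. For each $t$ we have $\frac12U\subset h_t(U)\subset\frac32U$, and $h_t^{-1}$ is arc-analytic.
\end{lem}

\begin{proof}
The map is injective by (I1), hence open by invariance of domain. As $|d_i|\le|x_i|/2$, we have $h_t(U)\subset\frac32U$. For $z\in\frac12U$ the equations $x_i=z_i-d_i$ are solved one after another by the contraction principle in the discs $|x_i|\le2|z_i|$.

For the last claim we argue as in \cite{FKP}. Let $\gamma(s)$ be an analytic arc germ in $h_t(U)$. By (F3), $x(s)=h_t^{-1}(\gamma(s))$ is a Puiseux series for $s\ge0$. Suppose that a fractional exponent occurs, and take the least $i$ for which it occurs in $x_i$. Write $x_i(s)=p(s)+cs^\alpha+\cdots$ with $p$ a polynomial, $c\ne0$ and $\alpha\notin\N$. By (I1), the $i$-th components of the two analytic arcs $\gamma(s)$ and $h_t(x_1(s),\dots,x_{i-1}(s),p(s),0,\dots,0)$ have a difference of order exactly $\alpha$, which is impossible. So $x(s)$ agrees for $s\ge0$ with an analytic arc $\tilde x(s)$. The identity $h_t(\tilde x(s))=\gamma(s)$ extends to $s<0$ by (I2).
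\end{proof}

\section{Nash approximation of analytic functions}\label{NashSect}

\subsection{The inductive statement}

\begin{defi}\label{def}
A tuple $F\in\K\{x\}^l$ is \emph{approximable} if there are a polydisc $U$, with $F$ holomorphic near $\overline U$, and a holomorphic function $\zeta\not\equiv0$ on $U$, with the following property. For every large $m$ there are an isotopy $h$ of $U$ and a holomorphic map $(t,x)\mapsto F_t(x)$ from $\Omega(h)$ to $\C^l$, with $F_0=F$, such that
\begin{enumerate}
\item[(A1)] every complex polynomial that vanishes on $F$ vanishes on $F_t$;
\item[(A2)] $f_t(h_t(x))\approx f(x)$ on $\Delta\times U$, for each component $f$ of $F$ and the corresponding component $f_t$ of $F_t$;
\item[(A3)] the components of $F_1$ are integral over $\C[x]$;
\item[(A4)] $\|h_t(x)-x\|\le\e$ on $\Delta\times U$, and each $h_t$ is real analytic on $\{\zeta\ne0\}$.
\end{enumerate}
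If $\K=\R$, the maps $\zeta$, $h$ and $(t,x)\mapsto F_t(x)$ are required to be real.
\end{defi}

Note that $U$ and $\zeta$ do not depend on $m$. By (A1), substituting $F_t$ for $F$ defines a ring homomorphism $g\mapsto g_t$ on $\C[F]$. We extend it coefficientwise to polynomials over $\C[F]$.

\subsection{Lifting the isotopy}

\begin{lem}\label{lift}
Let $\G\subset\K\{x'\}[y]$ be a finite set of monic polynomials and put $W=y\prod_{g\in\G}g$. Let $F'$ be an approximable tuple in $\K\{x'\}$, with data $U',\zeta',h',F'_t$, whose components include the coefficients of all $g\in\G$ and of $W^\sharp$. Then there are isotopies
$$h_t(x)=(h'_t(x'),\,y+d(t,x))$$
of $U'\times\{|y|<1/2\}$ that satisfy {\rm(A4)}, for some $\zeta\not\equiv0$ independent of $m$, and
\begin{equation}\label{gt}
g_t(h_t(x))\approx g(x)\qquad\text{for all }g\in\G.
\end{equation}
If $\K=\R$, then $h$ and $\zeta$ are real.
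\end{lem}

\begin{proof}
Put $P(t,x',T)=W_t(h'_t(x'),T)$. By (A2), each coefficient $c$ of $P^\sharp$ satisfies
\begin{equation}\label{coef}
c(t,x')\approx c(0,x'),
\end{equation}
where $\e$ is a power of $\|x'\|$. Fix $x'$. By Lemma \ref{roots} the roots of $P$ are holomorphic functions $a_1(t),\dots,a_N(t)$ on $\Delta$, and one of them is identically zero. Lemma \ref{ostrowski}, applied to $P^\sharp$, gives $a_i(t)-a_j(t)\approx a_i(0)-a_j(0)$. In other words, the displacements $b_j(t)=a_j(t)-a_j(0)$ satisfy $|b_i(t)-b_j(t)|\le\e|a_i(0)-a_j(0)|$. Define
$$d(t,x)=\Lambda(y;a(0),b(t)).$$
This function vanishes for $t=0$ and is real if $\K=\R$. By Lemma \ref{interp} it is $\e$-Lipschitz in $y$ and equals $b_j(t)$ at $y=a_j(0)$. In particular it vanishes at $y=0$. This gives (I1), the inequality in (A4), and
$$y+d(t,x)-a_j(t)\approx y-a_j(0).$$
Now $g_t(h'_t(x'),T)$ is a monic factor of $P$ over the domain $\mathcal O(\Delta)$, so it is a product of some of the $T-a_j(t)$. Hence \eqref{gt} holds. It remains to check the regularity of $d$.

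\smallskip
\emph{Continuity.} Let $(t_\nu,x_\nu)\to(t,x)$. The roots $a_j^\nu$ attached to $x'_\nu$ are uniformly bounded. By Montel's theorem we may pass to a subsequence along which they converge locally uniformly on $\Delta$, and the limits are the roots $a_j$ attached to $x'$. If $y$ is none of the $a_j(0)$, then $d(t_\nu,x_\nu)\to d(t,x)$ by \eqref{Lambda}. If $y=a_j(0)$, the same follows from $|d(t_\nu,x_\nu)-b_j^\nu(t_\nu)|\le|y_\nu-a_j^\nu(0)|$.

\smallskip
\emph{Subanalyticity.} Restrict $(t,x')$ to a product of smaller closed discs. The graphs of the $a_j$ are the connected components of the fiber of $\{P=0\}$ over $x'$. By (F3), the set of all $(t,x',a(0),a(t))$, with the roots in any order, is globally subanalytic. Since $\Lambda$ is semialgebraic, $d$ is subanalytic.

\smallskip
\emph{Real analyticity.} Let $\zeta''$ be the product of $\zeta'$ and the nonzero coefficients of $W^\sharp$, and let $B$ be a ball in $\{\zeta''\ne0\}$. By \eqref{coef}, Lemma \ref{roots} applies to $W_t$ on the image of $\Delta\times B$ in $\Omega(h')$. So over $B$ the $a_j(t)$ are holomorphic functions of $(t,h'_t(x'))$, and therefore real analytic in $x'$. By \eqref{Lambda}, condition (A4) holds with $\zeta=\zeta''W$.

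\smallskip
\emph{Condition} (I2). Let $x(s)$ be a real analytic arc germ at $s=0$, and let $t$ range over a slightly smaller closed disc. Then $x(s)$ and the coefficients of $P(t,x'(s),T)$ extend holomorphically to small complex $s$. By \eqref{coef} for real $s$, each nonzero coefficient of $P^\sharp(t,x'(s),T)$ is a power of $s$ times a function without zeros near $s=0$. Thus Lemma \ref{roots} applies for small complex $s\ne0$. It gives bounded roots $a_j(t,s)$, holomorphic globally in $t$ and locally in $s$, which are permuted when $s$ goes around $0$.

If $W(x(s))\equiv0$, then $y(s)$ is one of the $a_j(0,s)$. The displacement of this root is single-valued and bounded, so it extends holomorphically to $s=0$.

Otherwise put $\xi_j=1/(y(s)-a_j(0,s))$. The sums $p_k=\sum_j\xi_j^k$ and $\sum_jb_j\xi_j^k$ are single-valued, and they become bounded after multiplication by $W(x(s))^k$. So each is a holomorphic function of $(t,s)$ divided by a power of $s$. For real $s$ the same is true of $\bar p_k$, because $p_k$ does not depend on $t$. The denominator of \eqref{Lambda} is a nonzero Laurent series in $s$ alone.

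In both cases $d(t,x(s))=s^{-e}G(t,s)$ for small real $s\ne0$, with $e\in\N$ and $G$ holomorphic. Since $d$ is continuous, $s^e$ divides $G$ and the equality extends to $s=0$.
\end{proof}

\subsection{Lifting the deformation}

\begin{prop}\label{Nash}
Every $F\in\K\{x\}^l$ is approximable after a $\K$-linear change of coordinates.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=0$ take $F_t=F$. Let $n\ge1$.

\smallskip
\emph{Step 1: reduction to $n-1$ variables.} Let $Y\subset\C^l$ be the affine variety with coordinate ring $\C[F]$. By Noether normalization, $\K[F]$ is finite over $\K[u]$ for an algebraically independent $k$-tuple $u=\pi(F)$, where $\pi$ is a polynomial map over $\K$. The finite map $\pi:Y\to\C^k$ is an unramified holomorphic covering over $\{D\ne0\}$, for some nonzero $D\in\K[z]$, $z=(z_1,\dots,z_k)$. Each component $f$ of $F$ satisfies an equation $Q_f(u,f)=0$ with $Q_f\in\K[z][T]$ monic. Let $\mathcal C\subset\K[z]$ consist of $D$ and the nonzero coefficients of all the $Q_f$.

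The germs $c(u)$, $c\in\mathcal C$, are nonzero. After a linear change of coordinates, $c(u)=v_cg_c$ with $v_c$ a unit and $g_c$ a Weierstrass polynomial in $y$, possibly $1$. Let $\G$ be the set of the $g_c$ and put $W=y\prod_{g\in\G}g$. Weierstrass division gives
$$u=r+Wq,\qquad r\in\K\{x'\}[y]^k,\quad q\in\K\{x\}^k.$$
Let $F'$ list the coefficients of $r$, of the $g_c$ and of $W^\sharp$. Since $c(r)\equiv c(u)\equiv0$ modulo $g_c$, uniqueness of Weierstrass division shows that the monic polynomial $g_c$ divides $c(r)$ in $\K[F'][y]$. It also divides $W$, so
\begin{equation}\label{Ec}
c(r+Wz)=g_c\,E_c(y,z)\qquad\text{with }E_c\in\K[F'][y,z].
\end{equation}
Setting $z=q$ gives $E_c(y,q)=v_c$.

By induction $F'$ is approximable after a linear change of $x'$, which preserves all of the above. Lemma \ref{lift} provides $h$ and $\zeta$. Let $q^{[m]}$ be the Taylor polynomial of $q$ of degree $m$. We restrict $h$ to a polydisc $U$, independent of $m$, so small that near the closure of $2U$ all our germs are holomorphic, the $v_c$ have no zeros, and $\|q(x)-q^{[m]}(x)\|\le(\|x\|/2)^{m/2}$ for large $m$. The last condition can be met by Cauchy's inequalities.

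\smallskip
\emph{Step 2: deformation of $u$.} On $\Omega(h)$ put
$$q_t=q+t(q^{[m]}-q),\qquad u_t=r_t+W_tq_t.$$
By \eqref{Ec} we have $c(u_t)=g_{c,t}\,E_{c,t}(y,q_t)$. The second factor is a fixed polynomial in $F'_t$, $y$ and $q_t$. At the point $h_t(x)$ these arguments are within $\e$ of the bounded quantities $F'(x')$, $y$ and $q(x)$. So this factor is within $\e$ of $v_c(x)$, which is bounded away from zero. Together with \eqref{gt} this gives
\begin{equation}\label{cu}
c\bigl(u_t(h_t(x))\bigr)\approx c(u(x))\qquad\text{for all }c\in\mathcal C.
\end{equation}

\smallskip
\emph{Step 3: deformation of $F$.} Let $\Omega^*=\{(t,x)\in\Omega(h)\,;\,D(u_t(x))\ne0\}$. By \eqref{cu} for $c=D$, the isotopy identifies $\Omega^*$ with $\Delta\times\{x\in U\,;\,D(u(x))\ne0\}$. On the slice $t=0$, the map $u_t:\Omega^*\to\{D\ne0\}$ has the lift $F$ through the covering $\pi$. Since $\Delta$ is contractible, this lift extends uniquely to a continuous map $F_t:\Omega^*\to Y$ with $\pi(F_t)=u_t$. It is holomorphic because $\pi$ is locally biholomorphic there, and by uniqueness it is real if $\K=\R$. Since it takes values in $Y$, its components satisfy the monic equations
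\begin{equation}\label{Qf}
Q_f(u_t,f_t)=0.
\end{equation}
They are therefore locally bounded in $\Omega(h)$, and extend holomorphically to $\Omega(h)$ by Riemann's theorem.

The extension still takes values in $Y$, which is (A1). Lemma \ref{ostrowski}, applied to \eqref{Qf} along $t\mapsto h_t(x)$, turns \eqref{cu} into (A2). For $t=1$ the components of $u_t$ lie in $\C[x][F'_1]$, so they are integral over $\C[x]$, and \eqref{Qf} gives (A3). Condition (A4) is part of Lemma \ref{lift}.
\end{proof}

\section{From Nash sets to algebraic sets}\label{AlgSect}

The Zariski closure of a Nash set may have extra branches near the origin. We move them away by a shear.

\begin{prop}\label{shear}
Let $E\subset\C^{n-1}$ be a polydisc and let $K\subset E$ be the closure of a smaller one. Let $S\subset E\times\C$ be the common zero set of a nonempty finite family of monic polynomials in $y$ whose coefficients are holomorphic on $E$ and integral over $\C[x']$. For every $m$ there are a holomorphic function $\tau$ on $E$ and an algebraic set $V\subset\C^n$ such that, for $x'\in K$ and $|y|\le1$,
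$$|\tau(x')|\le\|x'\|^m\qquad\text{and}\qquad(x',y)\in S\iff(x',y+\tau(x'))\in V.$$
If the coefficients are real, then $\tau$ can be taken real.
\end{prop}

\begin{proof}
Let $B$ be the integral closure of $\C[x']$ in the field generated over $\C(x')$ by the coefficients. It is finite over $\C[x']$. Its elements are meromorphic and locally bounded on $E$, hence holomorphic. Choose algebra generators $\sigma=(x',\sigma_1,\dots,\sigma_k)$ of $B$. In the real case $B$ is stable under conjugation, and we choose $\sigma$ real. The Zariski closure $M$ of $\sigma(E)$ is a normal variety of dimension $n-1$ with coordinate ring $B$, and the projection $\pi:M\to\C^{n-1}$ is finite.

The graph $\sigma(E)$ is a manifold of dimension $n-1$, so it is open in $M$ by (F1). Hence the compact polynomially convex set $\pi^{-1}(K)$ is the disjoint union of $\sigma(K)$ and a compact set $L$. By (F2) there is a polynomial $p$ with $|p|<1/4$ on $\sigma(K)$ and $|p-3|<1/4$ on $L$. In the real case both sets are stable under conjugation, and we replace the coefficients of $p$ by their real parts. After subtracting $p(\sigma(0))$ we have, for some constant $C$,
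$$|p(\sigma(x'))|\le\min(1/2,\,C\|x'\|)\ \text{ on }K,\qquad|p|\ge2\ \text{ on }L.$$
Put $\tau=(p\circ\sigma)^\nu$. For large $\nu$ we get $|\tau(x')|\le2^{m-\nu}C^m\|x'\|^m\le\|x'\|^m$ on $K$.

The equations of $S$ belong to $B[y]$, so they define an algebraic set $\tilde S\subset M\times\C$. Let $V$ be the image of $\tilde S$ under $(w,\eta)\mapsto(\pi(w),\eta+p(w)^\nu)$. This map is finite, so $V$ is algebraic. If $(x',y)\in S$, then $(x',y+\tau(x'))$ is the image of $(\sigma(x'),y)\in\tilde S$.

Conversely, let $(x',y+\tau(x'))$ be the image of $(w,\eta)\in\tilde S$, where $x'\in K$ and $|y|\le1$. Then $|p(w)|^\nu\le2+|\eta|$. The equations are monic and $w$ lies in the compact set $\pi^{-1}(K)$, so $|\eta|$ has a bound independent of $\nu$ and of the point. For large $\nu$ this excludes $w\in L$. Hence $w=\sigma(x')$ and $\eta=y$, so $(x',y)\in S$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

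If $(X,0)=(\K^n,0)$, take the identity. Otherwise, after a linear change of coordinates, $X$ is defined by a nonempty finite set $\G\subset\K\{x'\}[y]$ of Weierstrass polynomials. Put $W=y\prod_{g\in\G}g$. Apply Proposition \ref{Nash} to the coefficients of the $g\in\G$ and of $W^\sharp$, and then apply Lemma \ref{lift}. We obtain a function $\zeta$ and isotopies $h$ of a fixed polydisc $U_0=U'\times\{|y|<1/2\}$.

By Lemma \ref{isotopy} and (A3), the coefficients of the polynomials $g_1$, $g\in\G$, are holomorphic on $E=\frac12U'$ and integral over $\C[x']$. Apply Proposition \ref{shear} to these polynomials, with $K$ the closure of $\frac38U'$, and let $\theta(x',y)=(x',y+\tau(x'))$. Fix a polydisc $U_1\subset\frac14U_0$ such that $\G$ defines $X$ in $U=U_1\cap\K^n$. Then $h_1(U_1)\subset K\times\{|y|\le1\}$. Put
$$\phi=\theta\circ h_1|_U,\qquad Z=U\cap\{\zeta=0\}.$$
The sets $U$ and $Z$ do not depend on $m$, and $Z$ is analytic and nowhere dense in $U$.

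The shear $\theta$ is biholomorphic and $U_1$ is relatively compact in $U_0$. So, by (I2) and Lemma \ref{isotopy}, $\phi$ is a subanalytic, arc-analytic homeomorphism onto its image. If $\K=\R$, then $\theta\circ h_1$ is real and injective, so this image is the open set $\theta(h_1(U_1))\cap\R^n$.

For $x\in U$, relation \eqref{gt} and Proposition \ref{shear} give
$$x\in X\iff g_1(h_1(x))=0\ \text{ for all }g\in\G\iff\phi(x)\in V.$$
This is (a), with the $\K$-algebraic set $V\cap\K^n$.

By (A4), $\phi$ is real analytic on $U\setminus Z$. By (I1), its real jacobian matrix there is block triangular, with $n$ diagonal blocks $I+A_i$ of size $1$ or $2$, where $A_i$ has operator norm at most $1/2$. Hence (c) holds with $c=4^{-n}$ and $C=4^n$.

Finally, by (A4) and the bound on $\tau$, and since $\|x\|\le1/8$ on $U$,
$$\|\phi(x)-x\|\le\|h_1(x)-x\|+(2\|x\|)^m\le\|x\|^{k_m},\qquad k_m\to\infty.$$
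For fixed $j$ and large $m$ the right side is at most $2^{j-k_m}\|x\|^j$. Thus, for large $m$, we have $\|\phi(a)-a\|\le\|a\|^j$ on $U$, in the original coordinates and for any given norm. Choosing such an $m$ for each $j\in\N$ and renumbering, we obtain (b). \qed

\end{document}
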